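\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exple}[thm]{Example}
\newcommand{\n}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\ii}{\mathrm i}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title{Non-ambiguous trees: asymptotic enumeration in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-ambiguous trees (NATs) of dimension $(d,k)$ are counted by a non-linear partial differential equation, which has been solved only in dimensions $(2,1)$ and $(d,d)$. We find the order of the singularities of its solution for all $k<d$. For $k\le 11$ and every $d>k$, we obtain an asymptotic formula for the number of NATs of given geometric size. We then show that this formula is false in dimension $(d,d-1)$ when $d$ is large.
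\end{abstract}
\maketitle

\section*{Introduction}

Non-ambiguous trees (NATs) first appeared in \cite{ABBS}, as the tree-like tableaux of rectangular shape. Aval, Boussicault, Delcroix-Oger, Hivert and Laborde-Zubieta \cite{A} proved that their doubly exponential generating function, with weights $\alpha$ and $\beta$ on the two extreme branches, is
\begin{equation}\label{closed}
e^{\alpha x+\beta y}\bigl(1-(e^x-1)(e^y-1)\bigr)^{-\alpha-\beta}.
\end{equation}
The case $\alpha=\beta=1$ is due to Clark and Ehrenborg \cite{CE}, and its coefficients were estimated by de Andrade, Lundberg and Nagle \cite{ALN}.

The article \cite{A} also defines NATs of any dimension $(d,k)$, the usual ones having dimension $(2,1)$. It gives a differential equation for their generating function, and leaves its solution open, except in dimension $(2,1)$ and in the degenerate case $k=d$. We know of no later progress. Here we determine the singular behaviour of the solution directly from the equation, without a closed form. The article is organised as follows.

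Section \ref{s1} contains the statements. The main one (Theorem \ref{main}) is an asymptotic formula for the number of NATs, valid for $k\le11$ and all $d>k$. For $k=1$ we include the weights of \eqref{closed} (Theorem \ref{weights}).

In Section \ref{s2} we show, for all $k<d$, that the equation reduces near a singular point to $W^{(k)}=W^m$, where $m=\binom dk$. The strategy of rescaling and comparison is that of Caffarelli and Friedman \cite{CF} for wave equations.

Section \ref{s3} treats the case $k\le11$. Kiguradze \cite[Problem 16.4]{KC} asked whether all solutions of $W^{(k)}=W^m$ that blow up behave like a power. This is true for $k\le4$ \cite{KC,As05}, and false for every $k\ge12$ and suitable $m$ \cite{Ko,AV}; see \cite{As20} for a survey. We prove it for all $k\le 11$ and $m>1$ (Proposition \ref{ode}), which to our knowledge is new for $5\le k\le 11$. We deduce that the singular set is analytic, and extract coefficients.

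Finally, Section \ref{s4} shows that a restriction on $k$ is necessary in Theorem \ref{main}.

\section{Non-ambiguous trees of dimension $(d,k)$}\label{s1}

\subsection{Definitions}

Fix $1\le k<d$. A \emph{direction} is a $k$-subset $\pi$ of $\{1,\dots,d\}$, and $e_\pi$ is its indicator vector. Operations and inequalities on vectors are coordinatewise. We write $\one=(1,\dots,1)$, $x_I=\prod_{i\in I}x_i$ and $(p)_j=p(p+1)\cdots(p+j-1)$, and we set
\[
m=\binom dk,\qquad p=\frac{k}{m-1},\qquad s=mp=p+k,\qquad \kappa=\bigl((p)_k\bigr)^{1/(m-1)}.
\]

A \emph{NAT of dimension $(d,k)$} is a rooted tree in which every non-root vertex has a direction, siblings having distinct directions. A vertex of direction $\pi$ carries an $i$-label for each $i\in\pi$. For each $i$, the $i$-labels are $1,\dots,n_i$, each used once, and they decrease along every path leaving the root. The \emph{geometric size} is $\n+\one$, where $\n=(n_1,\dots,n_d)$. Let $A(\n)$ be the number of these trees. It vanishes unless $k$ divides $|\n|=\sum n_i$ and $\n$ lies in the cone
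\[
\mathcal C=\{\n\in\R^d:\ 0\le n_i\le|\n|/k\text{ for all }i\}
\]
generated by the $e_\pi$.

Let $N(x)=\sum A(\n)x^\n/\n!$, and let $\int_I$ denote integration from $0$ in the variables $x_i$, $i\in I$. Decomposing at the root gives the equation of \cite[Section 2.2]{A}:
\begin{equation}\label{eq}
N=\prod_\pi u_\pi,\qquad u_\pi=1+\int_\pi N .
\end{equation}
Iterating it gives the hook formula. An unlabelled tree contributes to $A(\n)/\n!$ the inverse of $\prod_v\prod_i\mathcal E_i(v)$. Here $v$ is a non-root vertex, $i$ runs over its direction, and $\mathcal E_i(v)$ counts the vertices of the subtree of $v$ whose direction contains $i$.

Let $\Omega$ be the set of $x\ge0$ such that $N(x+\varepsilon\one)<\infty$ for some $\varepsilon>0$. It contains $0$, by the hook formula. By H\"older's inequality, the logarithms of its positive points form an open convex set $\log\Omega$. The \emph{critical surface} is $\Sigma=\partial\Omega\cap(0,\infty)^d$.

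\subsection{Results}

\begin{thm}\label{main}
Let $k\le11$ and $d>k$. Then $\log\Sigma$ is a real analytic hypersurface with positive Gaussian curvature. For $\n$ in the interior of $\mathcal C$, let $\rho$ be the unique point of $\Sigma$ maximising $x^\n$, and let $\mathcal K$ be the curvature at $\log\rho$. As $|\n|\to\infty$ through multiples of $k$,
\begin{equation}\label{formula}
A(\n)\sim\frac{k\,\kappa^m}{\Gamma(s)\sqrt{(2\pi)^{d-1}\,\mathcal K\,\|\n\|_2^{\,d+1}}}\ \prod_{i=1}^d\frac{n_i!}{\rho_i^{n_i}}\Bigl(\frac{n_i}{\rho_i}\Bigr)^{s/d},
\end{equation}
uniformly for $\n/|\n|$ in compact subsets of the interior of $\mathcal C$.
\end{thm}

\begin{exple}
In dimension $(2,1)$, the curve $\Sigma$ is $e^{-x_1}+e^{-x_2}=1$. With $\ell=\log2$, we recover the estimate
\[
A(n,n)\sim\frac{n!^2\sqrt n}{2\ell^{2n+2}\sqrt{\pi(1-\ell)}}
\]
of \cite{ALN}. In dimension $(3,1)$, we get $A(n,n,n)\sim C\,n!^3\,n^{-1/2}\gamma^n$ for some $C,\gamma>0$. In dimension $(3,2)$, for even $n$, the exponent $-1/2$ becomes $1$.
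\end{exple}

When $k=1$, let $L_i(T)$ be the length of the maximal branch of $T$ that starts at the root and only uses the direction $\{i\}$. For $d=2$, these are the statistics of \eqref{closed}.

\begin{thm}\label{weights}
Let $k=1$ and $\alpha_1,\dots,\alpha_d>0$. The generating function of NATs with weight $\prod_i\alpha_i^{L_i(T)}$ is $\prod_iu_i^{\alpha_i}$. In the regime of Theorem \ref{main}, the mean weight of the NATs of geometric size $\n+\one$ is asymptotic to
\[
\frac{\Gamma(s)}{\Gamma(p\sum_i\alpha_i)}\prod_i\Lambda_i^{\alpha_i-1},\qquad\text{where }\Lambda_i=p^p\,\frac{\rho_i}{n_i}\prod_j\Bigl(\frac{n_j}{\rho_j}\Bigr)^p .
\]
\end{thm}

The exponent $s$ is correct in every dimension, in the following sense.

\begin{thm}\label{all}
For all $1\le k<d$, the surface $\Sigma$ is of class $C^1$. For each $\rho\in\Sigma$, as $\delta\to0^+$ and $n\to\infty$,
\[
N((1-\delta)\rho)\asymp\delta^{-s},\qquad\sum_{|\n|\le n}A(\n)\frac{\rho^\n}{\n!}\asymp n^s .
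\]
\end{thm}

For $k\le d-2$, the number $s$ is not an integer. In contrast with dimension $(2,1)$, the function $N$ is then meromorphic at no point of $\Sigma$.

\begin{thm}\label{fail}
Let $k=d-1$ with $d$ large enough, and let $\rho$ be the point of $\Sigma$ with equal coordinates. Then $\delta^sN((1-\delta)\rho)$ has no limit as $\delta\to0^+$, and the conclusion of Theorem \ref{main} is false.
\end{thm}

\subsection{A first-order system}

For $a=(\pi,j)$, with $\pi=\{i_1<\dots<i_k\}$ and $0\le j<k$, put
\[
f_a=\partial_{i_1}\cdots\partial_{i_j}u_\pi,\qquad i(a)=i_{j+1},\qquad\hat a=\{i_{j+1},\dots,i_k\},\qquad p_a=p+j .
\]
Thus $f_a-\int_{\hat a}N$ is the constant $1$ if $j=0$, and $0$ otherwise. Equation \eqref{eq} gives
\begin{equation}\label{sys}
\partial_{i(a)}f_a=F_a(f),
\end{equation}
where $F_{\pi,j}(f)=f_{\pi,j+1}$ for $j<k-1$, and $F_{\pi,k-1}(f)=\prod_\sigma f_{\sigma,0}$. This system is invariant under translations and under the scalings $f_a\mapsto\delta^{p_a}f_a(\delta\,\cdot)$. For $\xi>0$ with $\prod\xi_i=1$, it has the \emph{plane wave} solution
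\[
P^\xi_a(z)=\kappa\,(p)_j\,\xi_{\hat a}^{-1}(-\xi\cdot z)^{-p-j}\qquad(\xi\cdot z<0).
\]
For a box $\B=[b,b']$, let $\B_a$ be the face on which $x_{i(a)}=b_{i(a)}$. On $[0,\infty)^d$, we regard the series $f_a$ as functions with values in $[0,\infty]$.

\begin{lem}\label{comp}
Let $h\ge0$ be a smooth solution of \eqref{sys} on a box $\B\subset[0,\infty)^d$. If $f_a\le h_a$ on $\B_a$ for every $a$, then $f\le h$ on $\B$.
\end{lem}

\begin{proof}
Let $f^{[n]}$ be the truncation of $f$ at total degree $n$, with $f^{[-1]}=0$. Then $\partial_{i(a)}f_a^{[n]}\le F_a(f^{[n-1]})$. Integrating from $\B_a$ gives $f^{[n]}\le h$, by induction on $n$.
\end{proof}

\section{Singularities in any dimension}\label{s2}

In this section and the next, positive constants $c,C$ may depend on $d$, $k$ and the point $\rho\in\Sigma$ under study.

\subsection{The domain of convergence}

\begin{lem}\label{upper}
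For $x\in\Omega\cup\Sigma$ and $0<\delta\le1$, we have
\[
\bigl(\delta^sN((1-\delta)x)\bigr)^{m-1}\prod_\pi x_\pi\le2^{ms}.
\]
For $\n$ in the interior of $\mathcal C$, the maximum of $x^\n$ on $\Omega\cup\Sigma$ is attained, at a point of $\Sigma$.
\end{lem}

\begin{proof}
By monotone convergence we may assume $x\in\Omega$. Let $G(\delta)=\delta^sN((1-\delta)x)$. By \eqref{eq}, we have $u_\pi((1-\delta/2)x)\ge(\delta/2)^kx_\pi N((1-\delta)x)$. Hence
\[
G(\delta/2)\ge2^{-ms}G(\delta)^m\prod_\pi x_\pi .
\]
If the bound failed, the sequence $G(2^{-j}\delta)$ would increase, whereas it tends to $0$.

Take $\delta=1/2$, and note that $N$ contains every monomial $x_\pi^l$. Each linear form $l(m-1)e_\pi+\sum_\sigma e_\sigma$ is then bounded above on $\log\Omega$. By convexity, so is every form in the interior of $\mathcal C$. As this interior is open, the superlevel sets of such a form in $\log\Omega$ are bounded.
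\end{proof}

\begin{lem}\label{corner}
If $\rho\in\Sigma$, then $[0,\rho]\setminus\{\rho\}\subset\Omega$.
\end{lem}

\begin{proof}
Let $y$ minimise $\sum y_i$ on the compact set $[0,\rho]\setminus\Omega$, and suppose that $y\ne\rho$. For small $\eta\ge0$, consider the box $\B=[y/2,y+\eta\one]$ and the inequalities
\begin{equation}\label{strict}
f_a(x)<f_a(x+\rho-y-2\eta\one)\qquad(x\in\B_a).
\end{equation}
The left side is finite and continuous. Indeed $\B_a\subset\Omega$ if $y_{i(a)}>0$, and otherwise $f_a$ is constant on $\B_a$. For $\eta=0$, \eqref{strict} holds because $x+\rho-y$ is positive and $f_a$ contains a monomial involving all the variables. The right side is lower semicontinuous, so \eqref{strict} persists for small $\eta>0$. The right side is then a smooth solution on $\B$, and Lemma \ref{comp} gives $N(y+\eta\one)<\infty$. This contradicts $y\notin\Omega$.
\end{proof}

For $\theta\in\R^d$, let $\Delta(\theta)=\max_\pi|1-e^{\ii\theta\cdot e_\pi}|^2$. Since $k<d$, this vanishes exactly when $e^{\ii\theta}=\omega\one$ with $\omega^k=1$, and $\Delta(\theta)\ge c\|\theta\|^2$ near $0$.

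\begin{lem}\label{torus}
Let $\rho\in\Sigma$ and $\Delta(\theta)>0$. Then $f$ extends holomorphically to a neighbourhood of $\rho e^{\ii\theta}$, and $|N(\rho e^{\ii\theta})|\le C\Delta(\theta)^{-s}$.
\end{lem}

\begin{proof}
Let $\B=[\rho/2,\rho]$. Its faces $\B_a$ are compact subsets of $\Omega$. For each $\pi$, the series $f_a$ contains two monomials with ratio $x_\pi$. Hence, on $\B_a$,
\[
|f_a(xe^{\ii\theta})|\le f_a(x)-c\Delta(\theta)\le f_a(x-\varepsilon\rho),
\]
where $\varepsilon$ is a small constant multiple of $\Delta(\theta)$. Take $1<\lambda<1+\varepsilon$ and $h(x)=f(\lambda x-\varepsilon\rho)$. Then $\partial_{i(a)}h_a=\lambda F_a(h)$ on $\B$. For $w$ in a small complex ball around $e^{\ii\theta}$, we have $|w_i|<\lambda$, and $|f_a(wx)|\le h_a(x)$ on $\B_a$.

Consider on $\B$ the system $\partial_{i(a)}g_a=w_{i(a)}F_a(g)$, with $g_a(x)=f_a(wx)$ on $\B_a$. Its Picard iterates, started from $0$, are holomorphic in $w$ and bounded in modulus by $h$. They converge to $f(wx)$ when all $|w_i|<1$. By Vitali's theorem they converge on the whole ball, which gives the extension. Letting $\lambda\to1$, we get $|N(\rho e^{\ii\theta})|\le N((1-\varepsilon)\rho)$, and Lemma \ref{upper} applies.
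\end{proof}

\subsection{Tangent solutions}

Fix $\rho\in\Sigma$. Let $\Xi$ be the set of $\xi\ne0$ such that $\rho\xi$ is an outer normal to $\log\Omega$ at $\log\rho$, and let
\[
D=\{z\in\R^d:\ \xi\cdot z<0\text{ for all }\xi\in\Xi\}.
\]
By convexity, $\rho+\delta z\in\Omega$ for small $\delta>0$, locally uniformly in $z\in D$. By Lemma \ref{corner}, the elements of $\Xi$ are positive, so $D$ contains $(-\infty,0]^d\setminus\{0\}$.

Let $K\subset D\cup\{0\}$ be a closed convex cone containing $(-\infty,0]^d$. Lemmas \ref{upper} and \ref{corner} give $N(\rho+z)\le C_K\|z\|^{-s}$ for $z\in K$ with $-\rho\le z\le c_K\one$. As $K$ is pointed, integration in the $k-j$ variables of $\hat a$ gives $f_a(\rho+z)\le C_K\|z\|^{-p_a}$ on the same set. Therefore, as $\delta\to0$, the functions
\[
f^\delta_a(z)=\delta^{p_a}f_a(\rho+\delta z)
\]
are locally bounded on $D+\ii\R^d$, and form a normal family. We call their limit points \emph{tangent solutions}. They satisfy \eqref{sys}.

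\begin{prop}\label{tangent}
The set $\Xi$ is a single ray. Let $\xi$ be its element with $\prod\xi_i=1$. Every tangent solution has the form $U_a(z)=\xi_{\hat a}^{-1}W^{(j)}(\xi\cdot z)$, where $W^{(k)}=W^m$ and $W(t)\asymp|t|^{-p}$ on $(-\infty,0)$.
\end{prop}

\begin{proof}
The function $U_a$ is also a limit of the functions $\delta^{p_a}f_a(\rho e^{\delta z/\rho})$, which are Laplace transforms of positive measures. By the continuity theorem, $U_a(z)=\int e^{\xi\cdot z}\nu_a(d\xi)$ on $D$, with $\nu_a\ge0$. Since $U_a$ tends to $0$ along each ray of $D$, the measure $\nu_a$ is carried by $\Xi$. By \eqref{sys}, all the measures $\xi_{\hat a}\nu_a(d\xi)$ are equal to one measure $\nu$.

Let $\B=[-\one,\eta\one]$, with $\eta>0$ so small that the faces $\B_a$ lie in $D$. If $\nu=0$, then $f^\delta_a(z)\le P^{\one}_a(z-2\eta\one)$ on these faces for some small $\delta$. Lemma \ref{comp} then gives $N(\rho+\delta\eta\one)<\infty$, which is false. So every tangent solution is positive on $D$. By normality,
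\begin{equation}\label{rate}
f_a^\delta(z)\asymp1\qquad(\delta\to0),\quad\text{for each }z\in D.
\end{equation}

Suppose that $\Xi$ is not a ray. Its section $\{\xi\cdot\one=1\}$ is compact, so we can find $\tau$ with $\tau\cdot\xi\le0$ on $\Xi$, with equality at some $\xi^0\in\Xi$, and with strict inequality at some point of the support of $\nu$. Then $D+\tau\subset D$, and $U_a(z+\tau)<U_a(z)$ on $D$. For small $\eta$, compactness gives
\[
U_a(z+\tau)<U_a(z-2\eta\one)\qquad(z\in\B_a).
\]
The same inequalities hold for $f^\delta$ along a sequence $\delta\to0$. By Lemma \ref{comp}, $N(\rho+\delta(\tau+\eta\one))$ is finite along this sequence. This is impossible, because $\xi^0\cdot(\tau+\eta\one)>0$.

Thus $\nu$ is carried by a ray $\{\lambda\xi:\lambda>0\}$, and we take $W(t)=\int\lambda^{-k}e^{\lambda t}\,d\nu$. The equation follows from \eqref{sys}, as $\prod_\pi\xi_\pi=1$. The estimate follows from \eqref{rate} by scaling.
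\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
A convex hypersurface with a unique normal at each point is $C^1$. The first estimate is \eqref{rate} for $z=-\rho$. The partial sum is at most $eN(e^{-1/n}\rho)$. It is at least $N(e^{-2t/n}\rho)-e^{-t}N(e^{-t/n}\rho)$, and we take for $t$ a large constant.
\end{proof}

\section{The asymptotic formula for $k\le11$}\label{s3}

\subsection{The ordinary differential equation}

In this subsection, $m>1$ is any real number, and $p$ and $\kappa$ are defined from $m$ as before.

\begin{prop}\label{ode}
Let $k\le11$, and let $W$ be a positive solution of $W^{(k)}=W^m$ which tends to $\infty$ as $t\to0^-$. Then $W^{(j)}(t)\sim\kappa\,(p)_j|t|^{-p-j}$ for $0\le j\le k$.
\end{prop}

The proof rests on an algebraic lemma. For $\zeta=(\zeta_0,\dots,\zeta_{k-1})$, put $\zeta_k=\zeta_0$ and
\[
(L\zeta)_j=(p+j+1)\zeta_{j+1}-(p+j)\zeta_j .
\]
Note that $L\one=\one$. Given positive weights $c_j$, we write $\langle\zeta\rangle=\sum c_j\zeta_j/\sum c_j$, and $\Cov$ for the corresponding covariance.

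\begin{lem}\label{cert}
If $k\le11$, there are weights such that $\Cov(\zeta,L\zeta)<0$ for all non-constant $\zeta\in\R^k$. In particular, the eigenvalues of $L$ on $\R^k/\R\one$ have negative real parts.
\end{lem}

\begin{proof}
Let $(b_1,\dots,b_{10})=(20,10,8,9,11,14,20,30,50,100)$. With $x_{11}=0$ and $S=\sum b_jx_j$, consider the quadratic form
\[
Q(x)=\sum_{j=1}^{10}b_jx_j\bigl(jx_j-(j+1)x_{j+1}\bigr)+S\,(x_1+2x_{10}).
\]
We apply Gaussian elimination to the matrix of $2Q$, removing $x_2,\dots,x_9$ in this order. The table gives, to two decimals, the entries of row $j$ at the moment when $x_j$ is removed.
\[
\begin{array}{c|rrrr}
j&(j,j)&(j,j+1)&(j,1)&(j,10)\\\hline
2&40.00&-30&-30.00&20.00\\
3&25.50&-32&-14.50&31.00\\
4&31.84&-45&-9.20&56.90\\
5&46.41&-66&-2.00&102.41\\
6&74.13&-98&11.16&173.65\\
7&150.45&-160&34.75&269.55\\
8&309.85&-270&66.96&346.66\\
9&664.72&&108.35&-97.92
\end{array}
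\]
The block of $x_1,x_{10}$ goes from $\left(\begin{smallmatrix}80&140\\140&2400\end{smallmatrix}\right)$ to $\left(\begin{smallmatrix}4.67&46.10\\46.10&732.67\end{smallmatrix}\right)$, whose determinant exceeds $1200$. So $Q$ is positive definite.

We may assume $k\ge2$ and, since $L\one=\one$, that $\langle\zeta\rangle=0$. For $1\le j<k$, put $c_j=b_j(p+j)/j$ and $x_j=(p+j)\zeta_j/j$. Put $x_j=0$ for $j\ge k$. Then $c_0\zeta_0=-S$, and
\[
-\sum_jc_j\zeta_j(L\zeta)_j=Q(x)-2Sx_{10}+\frac{(p+k)b_{k-1}}{c_0}\,Sx_{k-1}+\frac p{c_0}S^2 .
\]
For $k=11$, we take $c_0=50(p+11)$, and the two middle terms cancel. For $k\le10$, we have $x_{10}=0$, and any large $c_0$ works.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ode}]
Near $0$, the functions $W^{(j)}$, $j\le k$, are monotone and tend to $+\infty$. Put $\zeta_j=W^{(j+1)}/((p+j)W^{(j)})$. Then $\zeta_k=\zeta_0$, because $mp=p+k$, and $\zeta_j'=\zeta_j(L\zeta)_j$. We use the standard Lyapunov function of replicator equations \cite{HS}, with the weights of Lemma \ref{cert}:
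\[
V=\log\langle\zeta\rangle-\langle\log\zeta\rangle\ge0,\qquad V'=\frac{\Cov(\zeta,L\zeta)}{\langle\zeta\rangle}\le-c\,\frac{\Cov(\zeta,\zeta)}{\langle\zeta\rangle}.
\]
As $V$ is non-increasing, the ratios $\zeta_i/\zeta_j$ stay bounded. Hence $V\le C\Cov(\zeta,\zeta)/\langle\zeta\rangle^2$, and $V'\le-cVW'/W$. It follows that $V\to0$, so $\zeta_j\sim\zeta_0$ for all $j$. The identity $W^{m-1}=(p)_k\prod_{j<k}\zeta_j$ shows that $\zeta_0\to\infty$. Moreover $(1/\zeta_0)'=-(L\zeta)_0/\zeta_0\to-1$. Thus $\zeta_j\sim1/|t|$, and the same identity gives the result.
\end{proof}

\subsection{Analytic continuation}

For the rest of this section, $k\le11$ and $m=\binom dk$. We fix $\rho\in\Sigma$, take $\xi$ as in Proposition \ref{tangent}, and write $x=(x_1,x')$.

\begin{prop}\label{local}
There are $\eta>0$ and holomorphic functions $r,h_\pi$ near $\rho'$ with the following properties. Near $\rho$, the surface $\Sigma$ is $x_1=r(x')$. The function $u_\pi$ continues to the points near $\rho$ where $|\arg(r(x')-x_1)|<3\pi/4$, and there
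\[
u_\pi(x)=h_\pi(x')\Bigl(1-\frac{x_1}{r(x')}\Bigr)^{-p}\bigl(1+O(|r(x')-x_1|^\eta)\bigr).
\]
Finally, $h_\pi(\rho')=\kappa\,\xi_\pi^{-1}(\xi_1\rho_1)^{-p}$.
\end{prop}

We need a version of the Cauchy--Kovalevskaya theorem in infinite time. Its proof uses the classical device of a shrinking radius of analyticity (see \cite{Ni}).

\begin{lem}\label{CK}
Let $J$ be a matrix whose eigenvalues have negative real parts. Let $S,T_i$ be matrix functions holomorphic near $0$, with $S(0)=0$. Consider, for $Y=(v_0,v)$, the system
\begin{equation}\label{abs}
\partial_tY=\bigl(0,\,Jv+S(Y)v\bigr)+e^{-t}\sum_iT_i(Y)\,\partial_{y_i}Y .
\end{equation}
There are $K,\alpha,\eta>0$ such that, for small $\varepsilon$, every holomorphic solution on $\{|t|<1,\ |y_i|<3K\}$ bounded by $\varepsilon$ continues to $\{|\arg t|<\alpha,\ |y_i|<K\}$. There $Y=O(\varepsilon)$, and $Y=Y_\infty(y)+O(e^{-\eta|t|})$ locally uniformly in $y$.
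\end{lem}

\begin{proof}
Choose $\alpha,\eta$ so that $\|e^{tJ}\|$ and $|e^{-t}|$ are $O(e^{-2\eta|t|})$ in the sector. Put $R(t)=K(1+e^{-\eta|t|})$. The series $\varphi=\sum_\beta\varphi_\beta(t)y^\beta$, with coefficients holomorphic in the sector, form a Banach algebra for the norm
\[
\|\varphi\|=\sum_\beta\sup_t|\varphi_\beta(t)|R(t)^{|\beta|}.
\]
Integrating along segments, we have
\begin{equation}\label{bil}
\sum_\beta\sup_tR(t)^{|\beta|}\int_0^te^{-\eta|t'|}\bigl|(\varphi\,\partial_{y_i}\psi)_\beta(t')\bigr|\,|dt'|\le\frac2{\eta K}\|\varphi\|\,\|\psi\|.
\end{equation}
Indeed, a pair of monomials contributing in degree $b$ does so with a factor at most
\[
\frac{b+1}{\eta K}R(t)^b\int_{R(t)}^{2K}R^{-b-1}dR\le\frac{2}{\eta K}.
\]

Give $Y$ the norm $\|v_0\|+\|e^{\eta|t|}v\|$. By variation of constants, write \eqref{abs} with its initial data as $Y=\Phi(Y)$. On the ball of small radius $\vartheta$, the term $S(Y)v$ contributes $O(\vartheta)$ to the Lipschitz constant of $\Phi$. By \eqref{bil}, the last term contributes $O(1/K)$. Cauchy's estimates give $\Phi(0)=O(\varepsilon)$. The implied constants do not depend on $K$. So, for $K$ large and $\varepsilon\ll\vartheta\ll1$, the map $\Phi$ is a contraction of the ball.

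The same contraction, restricted to $|t|<1$, shows that the fixed point extends the given solution. The decay of $v$ is part of the norm, and the convergence of $v_0$ follows from \eqref{abs}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
The set of tangent solutions is closed under scalings and limits. By Propositions \ref{tangent} and \ref{ode}, it contains $P^\xi$.

\emph{Change of variables.} Let $o=(\{1,\dots,k\},0)$ and $z=(z_1,y)$, where $y=(y_2,\dots,y_d)$. We replace $z_1$ by the variable $t=p^{-1}\log f^\delta_o$, and write
\[
z_1=X(t,y),\qquad f_a^\delta=e^{p_at}g_a(t,y),\qquad q_1=1,\qquad q_i=-\partial_{y_i}X\quad(i\ge2).
\]
Then $g_o=1$ and $\partial_{z_i}=\partial_{y_i}+q_i(\partial_tX)^{-1}\partial_t$, with the convention $\partial_{y_1}=0$. With $E=p/F_o(g)$, the system \eqref{sys} becomes $\partial_tX=e^{-t}E$ and
\begin{equation}\label{hod}
\partial_tq_i=-e^{-t}\partial_{y_i}E,\qquad\partial_tg_a=G_a(q,g)-e^{-t}\frac E{q_{i(a)}}\partial_{y_{i(a)}}g_a,
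\end{equation}
where $G_a=EF_a(g)/q_{i(a)}-p_ag_a$.

For $P^\xi$, the pair $(q,g)$ is a constant $(q^0,g^0)$ with positive entries, and $G(q^0,g^0)=0$. The set $\{|t|\le1,\ |y_i|\le3K\}$ corresponds to a compact subset of $D+\ii\R^d$. So, given $K$, we can choose $\delta$ such that the change of variables is defined on this set, with $(q,g)$ as close to $(q^0,g^0)$ as we wish.

\emph{Linearisation.} Let $J$ be the derivative of $G$ with respect to $(g_a)_{a\ne o}$ at $(q^0,g^0)$. Write $g_a=g_a^0(1+w_a)$ and $w_{\pi,k}=\sum_\sigma w_{\sigma,0}$, and put
\[
(Mw)_{\pi,j}=(p+j)(w_{\pi,j+1}-w_{\pi,j}).
\]
The vector $\mathbf p=(p_a)$ satisfies $M\mathbf p=\mathbf p$. On $\{w_o=0\}$, we have $Jw=Mw-p^{-1}(Mw)_o\,\mathbf p$. Thus $J$ is the map induced by $M$ modulo $\mathbf p$.

On the vectors with $\sum_\pi w_{\pi,j}=0$ for all $j$, the map $M$ is triangular, with eigenvalues $-(p+j)$. On the complementary space of vectors $w_{\pi,j}=(p+j)\zeta_j$, it acts as $L$. By Lemma \ref{cert}, the eigenvalues of $J$ have negative real parts.

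The implicit function theorem now gives $g^*(q)$ with $G(q,g^*(q))=0$. In the unknown $Y=(q-q^0,\,g-g^*(q))$, the system \eqref{hod} has the form \eqref{abs}. We fix $\delta$ so that Lemma \ref{CK} applies.

\emph{Return to $x$.} In the sector, for $y$ near $0$, we obtain
\[
g=g_\infty(y)+O(e^{-\eta|t|}),\qquad X=X_\infty(y)-e^{-t}\bigl(E_\infty(y)+O(e^{-\eta|t|})\bigr),
\]
where $g_\infty$ and $E_\infty$ are close to positive constants. The sector contains a half-strip $\{|\operatorname{Im}t|<2\pi,\ \operatorname{Re}t>t_0\}$. So $z_1=X(t,y)$ can be solved holomorphically for $t$ when $X_\infty-z_1$ is small and $|\arg(X_\infty-z_1)|<3\pi/4$. This gives the expansion, the graph of $r$ being $z_1=X_\infty(y)$.

For real $y$ and $t\ge0$, the point $\rho+\delta(X(t,y),y)$ starts in $\Omega$ and increases with $t$. By Theorem \ref{all}, $N$ is infinite on $\Sigma$, so this point does not reach $\Sigma$ in finite time. Its limit lies on $\Sigma$, since $N\to\infty$. By Lemma \ref{corner}, a line parallel to the first axis meets $\Sigma$ at most once. Hence $\Sigma$ is locally the graph of $r$. The value of $h_\pi(\rho')$ is read on the tangent solution $P^\xi$.
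\end{proof}

\subsection{Extraction of coefficients}

We follow the usual method for a smooth singular point (see \cite{PW}).

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{corner} and \ref{torus}, $N$ is holomorphic near every point of the closed polydisc of radius $\rho$, except the points $\omega\rho$ with $\omega^k=1$. These local extensions agree, as the polydisc is convex. Together with Proposition \ref{local}, this shows that for $x'$ near $\rho'$, the function $z\mapsto N(r(x')z,x')$ is holomorphic in a fixed domain $\{|z|<1+\varepsilon,\ |\arg(1-z)|<2\pi/3\}$. The transfer theorem \cite{FO} gives, uniformly in $x'$ and with $h=\prod h_\pi$,
\begin{equation}\label{quasi}
[x_1^n]N=\frac{h(x')}{\Gamma(s)}\,n^{s-1}r(x')^{-n}(1+o(1)).
\end{equation}
Near any other point $x'$ of the torus $|x'|=\rho'$, apart from the $\omega\rho'$, this coefficient is exponentially smaller than $\rho_1^{-n}$.

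Write
\[
\log r(\rho'e^{\tau})=\log\rho_1-\ell\cdot\tau-\tfrac12\tau^{T}H\tau+O(\|\tau\|^3).
\]
We claim that $H$ is positive definite. Let $x'=\rho'e^{\ii\theta'}$, with $\theta'\ne0$ small. By \eqref{quasi}, $|r(x')|$ is the radius of convergence of $N(\cdot,x')$, so it exceeds $\rho_1$. At $x_1=\rho_1r(x')/|r(x')|$, Proposition \ref{local} and Lemma \ref{torus} give
\[
c\,(|r(x')|-\rho_1)^{-s}\le|N(x)|\le C\|\theta'\|^{-2s}.
\]
Thus $|r(x')|\ge\rho_1+c\|\theta'\|^2$, which proves the claim. The curvature of $\log\Sigma$ is therefore positive. The maximiser given by Lemma \ref{upper} is then unique, and depends continuously on $\n/|\n|$.

Take for $\rho$ this maximiser. Then $\ell=\n'/n_1$, and $\xi_i=\gamma n_i/\rho_i$ with $\gamma=\prod_j(\rho_j/n_j)^{1/d}$. In particular,
\begin{equation}\label{const}
h_\pi(\rho')\,n_1^p=\kappa\,\xi_\pi^{-1}\gamma^{-p},\qquad h(\rho')\,n_1^s=\kappa^m\gamma^{-s}.
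\end{equation}
Apply Cauchy's formula to $[x_1^{n_1}]N$ on the torus $|x'|=\rho'$. The $k$ points $\omega\rho'$ contribute equally, because $N(\omega x)=N(x)$ and $k$ divides $|\n|$. Laplace's method gives
\[
\frac{A(\n)}{\n!}\sim\frac{k\,h(\rho')\,n_1^{s-1}\,\rho^{-\n}}{\Gamma(s)\sqrt{(2\pi n_1)^{d-1}\det H}}.
\]
Since $\mathcal K=(n_1/\|\n\|_2)^{d+1}\det H$, this is \eqref{formula}. Our estimates of $[x_1^n]N$ hold on complex neighbourhoods, hence on the tori of all nearby points of $\Sigma$. Uniformity follows by compactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
The weighted series is $\prod_iv_i$, where $v_i$ counts the subtree of the root in direction $\{i\}$. It is determined by $v_i=1+\alpha_i\int_iv_i\prod_{j\ne i}u_j$. Hence
\[
v_i=\exp\Bigl(\alpha_i\int_i\prod_{j\ne i}u_j\Bigr)=u_i^{\alpha_i}.
\]
By the first expression, $v_i$ is holomorphic near the closed polydisc minus $\rho$. The second one gives its expansion at $\rho$. The previous extraction then applies, with $s$ replaced by $p\sum\alpha_i$ and $h$ by $\prod h_i^{\alpha_i}$. By \eqref{const}, we have $h_i(\rho')n_1^p=\Lambda_i$.
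\end{proof}

\section{Oscillations in dimension $(d,d-1)$}\label{s4}

In this section $k=d-1$, so that $p=1$ and $m=s=d$. The integer $d$ is large, and $o(1)$ refers to $d\to\infty$. Let $\rho=R^{1/k}\one$ be the symmetric point of $\Sigma$. The series
\[
u(\delta)=u_\pi(e^{-\delta/k}\rho)=\sum_{n\ge0}\mu_ne^{-\delta n}
\]
does not depend on $\pi$. We view $\mu$ as a measure, and we shall show that it has wide gaps at arbitrarily large scales. Put $g(\delta)=e\delta u(\delta)/d$.

We have $\mu_0=1$. For $n\ge1$, the number $\mu_n/R^n$ is the sum of the inverse hook products of the trees with $n$ vertices, where the top vertex is given the direction $\pi$ and is included in the product. There are at most $(ed)^n$ such trees, so $R\ge1/(ed)$. Any two directions share at least $k-1$ indices. Hence a vertex that has a child contributes a factor at least $2^{k-1}$ to the hook product.

\begin{lem}\label{gap}
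We have $R\le2d$, and $g(\delta)\le1+o(1)$ uniformly for $0<\delta\le\sqrt d$. If $1\le L_1\le L_2$ and $g(d/\ell)\le0.999$ for all $\ell\in[L_1,L_2]$, then $\mu[L_1,L_2]\le L_2/d^2$.
\end{lem}

\begin{proof}
The factor of the top vertex is $\prod_{i\in\pi}(n-z_i)$, where $z_i$ counts the other vertices whose direction omits $i$. So $\mu_n\ge Rn^{-k}\mu^{*d}_{n-1}$, where $\mu^{*d}$ is the convolution power. With the inequality $n^{-k}\ge(e\delta/d)^ke^{-k\delta n/d}$, this yields
\[
g(\delta/d)\ge(Re^{-\delta}/d)\,g(\delta)^d .
\]
By Lemma \ref{upper}, $g$ is bounded near $0$, so iteration forces $g(\delta)^k\le de^\delta/R$. This gives the bound on $g$. Since $g(1)\ge\mu_1/d=R/d$, it also gives $R\le2d$.

If all $z_i\le n/2$, the factor of the top vertex is at least $n^k/4$, because $\sum z_i<n$. Otherwise, more than $n/2$ vertices have a child. Therefore
\begin{equation}\label{rec}
\mu_n\le8d\,n^{-k}\mu^{*d}_{n-1}+\bigl(2ed^2\,2^{-(k-1)/2}\bigr)^n .
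\end{equation}
The sum of the last terms over $n\ge1$ is exponentially small in $d$. The sum of the first terms over $\ell\le n\le(1+1/d)\ell$ is at most
\[
8d\,\ell^{-k}e^{d+1}u(d/\ell)^d=8ed\,\ell\,g(d/\ell)^d .
\]
We conclude by adding these bounds for $\ell=L_1(1+1/d)^j\le L_2$.
\end{proof}

Call a real number $L\ge1$ \emph{isolated} if $\mu[0,L)\le d^{1/4}L$ and $\mu(2L,\sqrt d\,L]\le L$.

\begin{lem}\label{iso}
There are arbitrarily large isolated numbers.
\end{lem}

\begin{proof}
The number $1$ is isolated, since $\mu_n\le(2ed^2)^n2^{1-k}$ for $n\ge2$. Let $L$ be isolated, and put
\[
g_0(y)=\frac{ey}{dL}\sum_{L\le n\le2L}\mu_ne^{-yn/L}.
\]
If $g_0\ne0$, then $(\log g_0)'$ lies between $1/y-2$ and $1/y-1$. Moreover $(\log g_0)''\le1/4-1/y^2\le-7/36$ for $y\le3/2$. So $g_0$ is unimodal, with a maximum at some $y_0\in[1/2,1]$, and outside $(2y_0/3,4y_0/3)$ we have
\[
g_0(y)\le0.998\,g_0(y_0)\le0.998+o(1).
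\]
If $g_0=0$, take $y_0=1$. We show that $L'=3dL/(4y_0)$ is isolated.

For $M\ge2L$ and $y\le\sqrt d$, splitting the series $u(y/L)$ at $L$, $2L$ and $M$ gives
\begin{equation}\label{split}
g(y/L)\le g_0(y)+\frac{ey}{dL}\bigl(\mu[0,L)+\mu(2L,M]\bigr)+2e^{-yM/(2L)}g\Bigl(\frac y{2L}\Bigr).
\end{equation}
Take first $M=\sqrt d\,L$. Then $g(y/L)\le0.999$ for $4y_0/3\le y\le\sqrt d$. Lemma \ref{gap} gives $\mu[\sqrt d\,L,L']\le L$, so that $\mu(2L,L']\le2L$.

We may now take $M=L'$ in \eqref{split}. Then $g(y/L)\le0.999$ for $d^{-3/4}\le y\le2y_0/3$, and Lemma \ref{gap} gives $\mu[2L',\sqrt d\,L']\le L'$. Finally, $\mu[0,2L]\le e\,u(1/(2L))\le4dL$. Hence $\mu[0,L')\le4dL+2L\le d^{1/4}L'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
Suppose that the limit exists. By Theorem \ref{all}, we then have $u(\delta)\sim\beta/\delta$ with $\beta>0$. Karamata's Tauberian theorem gives $\mu[0,L]\sim\beta L$. By Lemma \ref{iso}, $\beta(\sqrt d-2)\le1$, so $\beta\le1$. On the other hand, \eqref{rec} gives, as $\delta\to0$,
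\[
\beta\,k!\,\delta^{-d}\sim\sum_nn^k\mu_ne^{-\delta n}\le8d\,u(\delta)^d+O(1).
\]
Thus $k!\le8d\beta^k\le8d$, which is false for large $d$.

Suppose now that the conclusion of Theorem \ref{main} holds. In the sum of $A(\n)\rho^\n/\n!$ over $|\n|=kn$, the directions away from the diagonal contribute an exponentially small amount. By \eqref{formula}, the others form a Gaussian sum asymptotic to $Cn^{s-1}$. The limit would then exist, which we have just excluded.
\end{proof}

\section*{Perspectives}

Theorems \ref{main} and \ref{fail} do not decide every pair $(d,k)$ with $k\ge12$. We conjecture that \eqref{formula} fails whenever the matrix $L$ of Section \ref{s3} has a non-real eigenvalue with positive real part. The plane wave is then unstable, and one would have to show that the series $N$ is not among the exceptional solutions which converge to it.

The critical surface, and with it the constants $\rho$ and $\mathcal K$, is known explicitly only in dimension $(2,1)$. Finding an equation for it in dimension $(3,1)$ remains open.

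\end{document}
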